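# Two-Tape Games with Imperfect Information Are Regular, and Büchi Is Their Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the synthesis of almost-sure winning randomized strategies in games where a two-tape automaton specifies which histories the player confuses. Doyen and Soullard solved this problem for reachability and Büchi objectives, provided that the game comes with a rectangular morphism. We remove this hypothesis: every two-tape game has a rectangular morphism, and one can be computed. As a consequence, the synthesis of pure strategies is decidable for all ω-regular objectives, which answers a question of Berwanger and Doyen.

We then classify the ω-regular objectives on visible colors. In two-tape games, almost-sure winning is decidable exactly for the objectives recognized by deterministic Büchi automata. In the classical games with partial observation, it is decidable exactly for those recognized by deterministic parity automata with priorities $0,1,2$. In particular the visible coBüchi objective, whose status was open in both models, is undecidable in the first and EXPTIME-complete in the second.

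## 1 Introduction

We study games of infinite duration between a player who sees only part of what happens and an environment that sees everything. The synthesis problem asks whether the player can achieve a given objective whatever the environment does. Randomization matters here. A deterministic player who must repeatedly guess a hidden bit can be defeated forever, whereas a player who tosses a coin is eventually right. We therefore look for randomized strategies that win with probability 1. The objectives are ω-regular conditions on colors that the player can see.

There are two finite ways to describe the information of the player. In games *à la Reif* [16], a finite-state machine emits an observation in every round. Almost-sure reachability and Büchi objectives are EXPTIME-complete in this model [7]. In the more expressive model of Berwanger and Doyen [4], a two-tape automaton recognizes the pairs of indistinguishable histories. We call these *two-tape games*. They include full-information protocols [5], where a single round can deliver an unbounded amount of information. Berwanger and Doyen asked whether synthesis is decidable in two-tape games.

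The known positive answers require a *rectangular morphism*, a finite abstraction of the histories that is compatible with both the moves and the information of the player. Games that have one are called *regular*. Berwanger, Doyen and Soullard [5] solved regular games for pure strategies, and constructed a morphism for full-information protocols. Doyen and Soullard [10] solved regular games for almost-sure reachability and Büchi objectives. They left the coBüchi objective open, even in games à la Reif. The classical undecidability result for coBüchi [1] does not apply, since it uses hidden colors.

Our first result is that every two-tape game is regular, with a computable morphism (Section 3). The theorems of [5] and [10] thus hold in two-tape games with no further hypothesis. The proof uses nested types, similar to the nested knowledge sets of [5]. The new point is that a bounded nesting depth suffices for an arbitrary automaton.

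Our second result is that the range of objectives in [10] is optimal (Section 4). Almost-sure coBüchi is undecidable, even for protocols with two observers and even when a morphism is supplied. Showing consecutive machine configurations to different participants is a device from distributed synthesis [15]. In our reduction there is only one decision maker, and probabilities enforce the consistency of the configurations.

Our third result is that in games à la Reif, coBüchi is decidable, and so is the parity objective with priorities $0,1,2$ (Section 5). Chatterjee, Doyen, Nain and Vardi [8] solved almost-sure parity for *finite-memory* strategies by replacing chance with a helpful player, following [9]. We use a game in the same spirit. The main difficulty is to show that it also captures strategies with infinite memory. The priorities $1,2,3$ are undecidable by a standard argument. Belly et al. [2] found the same threshold for weakly revealing partially observable Markov decision processes.

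Altogether, we obtain the following classification of almost-sure winning. The index of an objective is the set of priorities of a deterministic automaton that recognizes it.

| ω-regular objective | Games à la Reif | Two-tape games |
|---|---|---|
| index $\{1,2\}$, e.g. Büchi | in EXPTIME [7] | decidable (Theorem 5) |
| index $\{0,1,2\}$ but not $\{1,2\}$, e.g. coBüchi | in EXPTIME (Theorem 9) | undecidable (Theorem 8) |
| all others | undecidable (Theorem 14) | undecidable (Theorem 8) |

We do not settle coBüchi for the intermediate class of protocols with exactly one observer. The new lemmas are proved in the appendix.

## 2 Definitions

We use the game model of [10].

### 2.1 Basic notions

*Regular functions.* A function on $\Gamma^*$ is *regular* if it is computed by a Moore machine, that is, a deterministic finite automaton whose states carry outputs.

*Parity objectives.* For a finite set $I\subseteq\mathbb N$, let $\mathsf{Parity}(I)$ be the set of words $x_1x_2\ldots\in I^\omega$ such that $\limsup_k x_k$ is even. The Büchi objective is $\mathsf{Parity}(\{1,2\})$ and the coBüchi objective is $\mathsf{Parity}(\{0,1\})$. An ω-regular language *has index $I$* if it is recognized by a deterministic parity automaton with priorities in $I$. We need two cases of the flower lemma.

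**Lemma 1** ([13, 18]). *Let $(I,I')$ be either $(\{1,2\},\{0,1\})$ or $(\{0,1,2\},\{1,2,3\})$. If an ω-regular language $L$ does not have index $I$, then there are a finite word $u$ and nonempty finite words $v_x$, for $x\in I'$, such that for all $x_1x_2\ldots\in (I')^\omega$,*
$$u\,v_{x_1}v_{x_2}\ldots\in L\iff x_1x_2\ldots\in\mathsf{Parity}(I').$$

A nondeterministic Büchi automaton with $n$ states can be converted to a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [14]. Perfect-information parity games of size $N$ with $d$ priorities can be solved in time $N^{O(d)}$, with memoryless strategies [19].

### 2.2 Games with imperfect information

A game has finite sets $A$ of *actions* and $\Gamma$ of *moves*, and a surjection $\mathsf{act}:\Gamma\to A$. In every round the player selects an action $a$, and the environment replies with a move $c$ such that $\mathsf{act}(c)=a$. Words in $\Gamma^*$ are *histories* and words in $\Gamma^\omega$ are *plays*. The empty word is $\epsilon$.

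The information of the player is an equivalence $\sim$ on histories. It relates only histories of equal length, and $\tau c\sim\tau'c'$ implies $\tau\sim\tau'$ (*perfect recall*) and $\mathsf{act}(c)=\mathsf{act}(c')$. Its classes $[\tau]$ are the *information sets*. A regular function $\lambda:\Gamma^*\to C$, constant on information sets, assigns *colors*. A play $c_1c_2\ldots$ satisfies an *objective* $L\subseteq C^\omega$ if $\lambda(c_1)\lambda(c_1c_2)\ldots\in L$.

In a *two-tape game*, $\sim$ is given by a deterministic finite automaton over $\Gamma\times\Gamma$. In a game *à la Reif*, a regular observation function is given, and two histories are equivalent when they produce the same sequence of observations.

In a *full-information protocol* [5], the player and $k$ passive observers each have a regular observation function. Designated observations let their recipient learn everything that some other participant knows. Such a protocol is a two-tape game: run the observation machines on both tapes, and record which participants have told the tapes apart. For fixed $k$ this translation is polynomial.

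A *rectangular morphism* is a surjection $h:\Gamma^*\to P$, with $P$ finite, such that $h(\tau)=h(\nu)$ implies
$$\lambda(\tau)=\lambda(\nu),\qquad h(\tau c)=h(\nu c)\text{ for all }c\in\Gamma,\qquad h([\tau])=h([\nu]).$$
A game is *regular* if it has such a morphism.

### 2.3 Strategies and outcome

Let $\mathcal D(A)$ be the set of probability distributions on $A$. A strategy of the player is a map $\alpha:\Gamma^*\to\mathcal D(A)$ that is constant on information sets. A strategy $\beta$ of the environment maps a history and an action to a distribution on the moves for that action. The two strategies induce a probability measure on plays. We call $\alpha$ *almost-sure winning* if the objective has probability 1 against every $\beta$. We call a pure (deterministic) strategy *sure winning* if all its outcomes satisfy the objective.

We sometimes let the player keep a private, randomly updated memory. This adds no power, by Kuhn's theorem [12]: the player can instead play each action with its conditional probability given the current information set.

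We build on the following results.

**Theorem 2.** *Suppose that a game is given with a rectangular morphism $h:\Gamma^*\to P$.*

1. *The existence of an almost-sure winning strategy for a reachability or Büchi objective is decidable, in time $O(|P|^2)$ for a fixed number of actions [10].*
2. *The existence of a sure winning strategy for an ω-regular objective is decidable [5].*

## 3 Two-Tape Games Are Regular

Fix a two-tape game. Let $F$ be the set of accepting states of the automaton for $\sim$, let $n=|F|$, and let $m$ be the number of states of the Moore machine for $\lambda$. Put $e_0=m$ and $e_{k+1}=m\cdot2^{n e_k}$.

**Theorem 3.** *Every two-tape game is regular. A rectangular morphism with at most $e_{n+1}$ values can be computed in time polynomial in $e_{n+1}$ and the size of the game.*

### 3.1 Types

A *bisimulation* is a symmetric relation $Z$ on histories such that, whenever $(\tau,\nu)\in Z$:

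- $\lambda(\tau)=\lambda(\nu)$;
- $(\tau c,\nu c)\in Z$ for all $c\in\Gamma$;
- for every $\tau'\sim\tau$ there is $\nu'\sim\nu$ with $(\tau',\nu')\in Z$.

The union of all bisimulations is a bisimulation and an equivalence, called *bisimilarity*. If it has finitely many classes, then its quotient map is a rectangular morphism.

Write $q(\tau,\tau')$ for the state of the two-tape automaton after reading $(\tau,\tau')$, and $q\cdot(w,w')$ for the state reached from $q$ by reading $(w,w')$. For $|\tau|=|\tau'|$ and $|w|=|w'|$ we have
$$\tau w\sim\tau'w'\iff q(\tau,\tau')\cdot(w,w')\in F.\tag{1}$$

Let $t_0(\tau)$ be the state of the Moore machine after $\tau$, and define the *types*
$$t_{k+1}(\tau)=\Big(t_0(\tau),\ \big\{(q(\tau,\tau'),\,t_k(\tau'))\ :\ \tau'\sim\tau\big\}\Big).$$
By induction, $t_k$ takes at most $e_k$ values, and $t_{k+1}(\tau)$ determines $t_k(\tau)$.

Moreover, $t_k(\tau c)$ can be computed from $t_k(\tau)$ and $c$, again by induction. Indeed, by perfect recall the set in $t_{k+1}(\tau c)$ consists of the pairs $(q\cdot(c,c'),t_k(\tau'c'))$ such that $(q,t_k(\tau'))$ belongs to the set in $t_{k+1}(\tau)$ and $q\cdot(c,c')\in F$. Hence $t_k$ is a regular function, with a computable machine.

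Types need not be rectangular, because passing to an indistinguishable history costs one level of nesting. The key fact is that $n+1$ levels pay for any number of such passages.

**Lemma 4.** *If $t_{n+1}(\tau)=t_{n+1}(\nu)$, then $\tau$ and $\nu$ are bisimilar.*

The idea is as follows. Appending the same word $x$ to all histories of an information set splits that set into parts. The split is governed by a subset of $F$ that can only shrink as $x$ grows. If a later information set contains the extension of a whole part of an earlier one, then that part identifies it. So all passages can be answered relative to one earlier reference point. A new reference point, and thus a level of nesting, is needed only when all the relevant subsets of $F$ have shrunk. This happens fewer than $n$ times.

### 3.2 Algorithm

*Proof of Theorem 3.* Let $t=t_{n+1}$. By Lemma 4, bisimilarity has at most $e_{n+1}$ classes, so it remains to compute it.

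Construct the machine for $t$. Compute the relation $E=\{(t(\tau),t(\tau')):\tau\sim\tau'\}$ by reachability in the product of the two-tape automaton with two copies of this machine. The types form a finite structure, with colors, with transitions for the moves, and with $E$ in place of $\sim$.

We claim that $Y=\{(\tau,t(\nu)):\tau\text{ is bisimilar to }\nu\}$, together with its converse, is a bisimulation between the histories and this structure. Let $\tau$ be bisimilar to $\nu$. The conditions on colors and moves are clear.

- If $\tau'\sim\tau$, then some $\nu'\sim\nu$ is bisimilar to $\tau'$. So $(t(\nu),t(\nu'))\in E$ and $(\tau',t(\nu'))\in Y$.
- If $(t(\nu),p)\in E$, take $\mu\sim\mu'$ with $t(\mu)=t(\nu)$ and $t(\mu')=p$. By Lemma 4, $\mu$ is bisimilar to $\nu$, hence to $\tau$. So some $\tau'\sim\tau$ is bisimilar to $\mu'$, and $(\tau',p)\in Y$.

Since $(\tau,t(\tau))\in Y$ for all $\tau$, two histories are bisimilar if and only if their types are bisimilar in the finite structure. The latter relation is computed by partition refinement. ∎

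**Theorem 5.** *In two-tape games, almost-sure winning is decidable for every objective of index $\{1,2\}$, and sure winning is decidable for every ω-regular objective. Neither problem has an elementary algorithm, even for reachability.*

*Proof.* For an objective of index $\{1,2\}$, run its deterministic automaton on the colors and take the current priority as the new color. This coloring is regular and constant on information sets, and the objective becomes Büchi. Both decidability claims now follow from Theorems 2 and 3. For the lower bound, both problems are $(k+1)$-EXPTIME-hard for protocols with $k$ observers, for every $k$ [5, 10]. ∎

## 4 Almost-Sure CoBüchi

We show that a rectangular morphism is of no help beyond Büchi objectives.

**Theorem 6.** *Almost-sure winning for coBüchi is undecidable in two-tape games. This holds even for full-information protocols with two observers, and even if a rectangular morphism is part of the input.*

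### 4.1 Reduction

Let $M$ be a deterministic Turing machine started on a blank, one-way infinite tape. Encode its configurations on $m$ cells in the usual way, as words of length $m$ over an alphabet $\Delta$. Let $f:\Delta^+\to\Delta^+$ map a configuration to its successor. We let $f$ leave a word unchanged if it is ill-formed, if it is halting, or if the head would leave the available cells.

The graph of $f$ is recognized by a two-tape automaton. A word is *reachable* if it is obtained from the initial configuration of the same length by applying $f$ zero or more times. Thus $M$ halts if and only if some halting configuration is reachable.

The game $\mathcal G_M$ has actions $A=\{1,2\}$ and moves $\Gamma=A\times\big((\Delta\times\Delta)\cup\{\#_1,\#_2\}\big)$, with $\mathsf{act}$ the first projection. It has a *sink*, in which the color is 0 forever. Outside the sink, it proceeds in *phases* of three stages.

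1. **Writing.** The environment plays pairs of letters, and then possibly an end marker $\#_b$. This defines words $u_1,u_2$ of equal length. Observer $i$ sees the letters of $u_i$. The player sees neither the letters nor $b$. If the words are empty or $u_{3-b}\ne f(u_b)$, the game enters the sink.
2. **Query.** The action $i$ of the player selects an observer. The player learns everything this observer has seen, including $u_i$.
3. **Answer.** The two actions now stand for *yes* and *no*.
   - After *yes*, the game enters the sink if $i\ne b$ and $u_b$ is not halting. Otherwise the color is 1.
   - After *no*, the color is 1 if $u_i$ is an initial configuration, and 0 otherwise.

The next phase then starts, unless the sink was entered. All other rounds have color 0. The second component of a move is ignored in stages 2 and 3. The player observes the actions, the colors and the current stage (or the sink). A finite automaton can keep track of all these data, so $\mathcal G_M$ is a full-information protocol with two observers.

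**Lemma 7.** *The player has an almost-sure winning strategy for coBüchi in $\mathcal G_M$ if and only if $M$ does not halt.*

Saying *yes* to a configuration is a risk, because the environment may have written it as $u_b$. The only compensation is to say *yes* to its successor with comparable probability, since that leads to the sink. This obligation starts at the initial configuration and propagates along the run of $M$. It cannot be met at a halting configuration.

Theorem 6 follows from Lemma 7, and from Theorem 3, which supplies the morphism.

### 4.2 Classification

**Theorem 8.** *Let $L$ be ω-regular. Almost-sure winning for $L$ is decidable in two-tape games if and only if $L$ has index $\{1,2\}$.*

*Proof.* One direction is Theorem 5. If $L$ does not have index $\{1,2\}$, take $u,v_0,v_1$ from Lemma 1. We *stretch* $\mathcal G_M$ with idle rounds, in which moves have no effect and the player sees only the action and the color.

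The stretched game starts with $|u|$ idle rounds colored by $u$. Each original round of color $x$ is followed by $|v_x|-1$ idle rounds, and this block of rounds is colored by $v_x$. The player keeps the original observations, including $x$. A stretched play satisfies $L$ if and only if its original colors satisfy coBüchi. The proof of Lemma 7 allows for idle rounds, so the player wins almost surely if and only if $M$ does not halt. ∎

## 5 Games à la Reif

With finitely many observations, the boundary of decidability lies higher.

**Theorem 9.** *In games à la Reif, almost-sure winning is EXPTIME-complete for $\mathsf{Parity}(\{0,1,2\})$ and for coBüchi. A private, randomly updated memory of exponential size suffices for the player.*

### 5.1 Algorithm

Fix a game with colors $0,1,2$. Let its observation machine have states $S$, initial state $s_\epsilon$, transition function $\delta$ and output $\mathsf{obs}:S\to O$. From now on $n=|S|$. After a polynomial product construction, we may assume that each observation $o$ determines the last action $\mathsf{act}(o)$ and the current color $\lambda(o)$. For $T\subseteq S$, let
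$$\mathsf{post}(T,o)=\{\delta(s,c)\ :\ s\in T,\ c\in\Gamma,\ \mathsf{obs}(\delta(s,c))=o\},$$
and extend this notation to sequences of observations.

A *belief* is a nonempty set $B\subseteq S$. A strategy *from* $B$ is a map $\alpha:O^*\to\mathcal D(A)$, used when the play starts in an unknown state of $B$. Its residual after $\rho\in O^*$ is defined by $\alpha_\rho(\rho')=\alpha(\rho\rho')$. A belief is *winning* if a single strategy is almost-sure winning from all its states.

Let $\mathcal W$ be a family of beliefs. An action $a$ is *allowed* at $B$ if, for all $o$ with $\mathsf{act}(o)=a$, the set $\mathsf{post}(B,o)$ is empty or belongs to $\mathcal W$. Suppose that every belief in $\mathcal W$ has an allowed action. A *$\mathcal W$-strategy* from $B\in\mathcal W$ is a strategy $\alpha$ such that $\alpha(\rho)$ uses only actions allowed at $\mathsf{post}(B,\rho)$, whenever this set is in $\mathcal W$.

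A *situation* is a pair $(s,B)$ with $s\in B\in\mathcal W$. An *episode* starts in a situation and ends with the first round of nonzero color. It is infinite if there is no such round. Given a set $X$ of situations, the episode *fails* if it ends with color 1 in a situation outside $X$. For a $\mathcal W$-strategy $\alpha$ from $B$ and $s\in B$, let
$$\mathsf{val}(\alpha,s)=\inf_\beta\ \Pr\nolimits_s^{\alpha,\beta}(\text{the episode does not fail}).$$
Let $\mathsf{Pos}(\mathcal W,X)$ be the set of situations $(s,B)$ such that $\mathsf{val}(\alpha,s)>0$ for some $\mathcal W$-strategy $\alpha$ from $B$. This set is monotone in $X$. Note that it requires a positive bound that is uniform in $\beta$.

The algorithm starts with the family $\mathcal W$ of all beliefs. It repeats the following steps until step 3 deletes nothing.

1. While some belief in $\mathcal W$ has no allowed action, delete it.
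2. Compute the least fixpoint $X_*$ of $X\mapsto\mathsf{Pos}(\mathcal W,X)$.
3. Delete every belief $B$ such that $(s,B)\notin X_*$ for some $s\in B$.

**Lemma 10.** *On termination, $\mathcal W$ is the family of winning beliefs.*

### 5.2 The tracking game

It remains to compute $\mathsf{Pos}(\mathcal W,X)$. We use a perfect-information game between the player and an opponent. Its positions are the pairs $(T,B)$ with $T\subseteq B\in\mathcal W$. The set $T$ holds the states from which the player is still trying to avoid failure.

Let $J=(n+1)|A|$. At $(T,B)$ the player makes a *proposal*. This is a nonempty sequence of at most $J$ *options* $(a_j,T_j)$ such that:

- each $a_j$ is allowed at $B$;
- the union of the sets $T_j$ is $T$;
- no move for $a_j$, played from a situation $(s,B)$ with $s\in T_j$, makes the episode fail at once.

A state of $T$ is *marked* by the proposal if it is missing from some $T_j$. The opponent replies with an index $j$ and an observation $o$ such that $\mathsf{act}(o)=a_j$, $\lambda(o)=0$ and $\mathsf{post}(B,o)\ne\emptyset$. The next position is $(\mathsf{post}(T_j,o),\mathsf{post}(B,o))$. A participant who cannot move loses.

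A *trace* of a play is a sequence of states $s_0s_1\ldots$ such that, if $(j,o)$ is the reply in round $i$, then $s_i\in T_j$ and $s_{i+1}\in\mathsf{post}(\{s_i\},o)$. The player wins an infinite play if on every trace, $s_i$ is marked in round $i$ for only finitely many $i$.

There are exponentially many positions and proposals. A Büchi automaton with $O(n)$ states can guess a trace with infinitely many marks. By Section 2.1, the tracking game can therefore be solved in exponential time, and exponential memory suffices to win it.

**Lemma 11.** *If the player wins the tracking game from $(\{s\},B)$, then $(s,B)\in\mathsf{Pos}(\mathcal W,X)$. This is witnessed by a strategy with private memory of exponential size.*

The strategy draws an option uniformly at random. Each mark costs at most a factor $J$ in probability, and the number of marks is bounded.

**Lemma 12.** *If $(s,B)\in\mathsf{Pos}(\mathcal W,X)$, then the player wins the tracking game from $(\{s\},B)$.*

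This is the harder direction. It is easy to mark a state only when its value can be strictly increased. But with infinite memory the increments may tend to zero, so this does not bound the number of marks. We order the tracked states by age, as in Safra's construction [17], and repeatedly replace the current strategy by lexicographically optimal ones. These exist by compactness, and they give rise to only finitely many thresholds.

*Proof of Theorem 9.* The algorithm makes exponentially many calls to $\mathsf{Pos}$, and each call takes exponential time by Lemmas 11 and 12. By Lemma 10, the answer is positive if and only if $\{s_\epsilon\}\in\mathcal W$. The strategy built in the proof of Lemma 10 combines exponentially many strategies from Lemma 11, which gives the memory bound.

For hardness, safety reduces to coBüchi by making the bad color permanent. Almost-sure and sure winning coincide for safety, and sure safety is EXPTIME-hard [3]. ∎

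### 5.3 Classification

The next lemma is a routine consequence of the undecidability of the value 1 problem for probabilistic automata [11]; compare [2]. We include a proof because our games have no chance moves and their colors are visible.

**Lemma 13.** *In games à la Reif, almost-sure winning for $\mathsf{Parity}(\{1,2,3\})$ is undecidable.*

**Theorem 14.** *Let $L$ be ω-regular. Almost-sure winning for $L$ is decidable in games à la Reif if and only if $L$ has index $\{0,1,2\}$. In that case it is in EXPTIME.*

*Proof.* If $L$ has index $\{0,1,2\}$, recolor the game with the priorities of its automaton and apply Theorem 9. Otherwise, take $u,v_1,v_2,v_3$ from Lemma 1, and stretch the game of Lemma 13 as in the proof of Theorem 8. The proof of Lemma 13 allows for idle rounds. ∎

## References

1. C. Baier, M. Größer, N. Bertrand. Probabilistic ω-automata. *J. ACM* 59(1), 2012.
2. M. Belly, N. Fijalkow, H. Gimbert, F. Horn, G. A. Pérez, P. Vandenhove. Revelations: a decidable class of POMDPs with omega-regular objectives. *AAAI*, 2025. arXiv:2412.12063.
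3. D. Berwanger, L. Doyen. On the power of imperfect information. *FSTTCS*, 2008.
4. D. Berwanger, L. Doyen. Observation and distinction. Representing information in infinite games. *STACS*, 2020. arXiv:1809.05978.
5. D. Berwanger, L. Doyen, T. Soullard. Synthesising full-information protocols. *FSTTCS*, 2025. arXiv:2307.01063.
6. K. Chatterjee, L. Doyen, H. Gimbert, T. A. Henzinger. Randomness for free. *Inf. Comput.* 245, 2015.
7. K. Chatterjee, L. Doyen, T. A. Henzinger, J.-F. Raskin. Algorithms for omega-regular games with imperfect information. *Log. Methods Comput. Sci.* 3(3), 2007.
8. K. Chatterjee, L. Doyen, S. Nain, M. Y. Vardi. The complexity of partial-observation stochastic parity games with finite-memory strategies. *FoSSaCS*, 2014. arXiv:1401.3289.
9. K. Chatterjee, M. Jurdziński, T. A. Henzinger. Simple stochastic parity games. *CSL*, 2003.
10. L. Doyen, T. Soullard. Regular games with imperfect information are not that regular. *CONCUR*, 2024. arXiv:2403.20133.
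11. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
12. H. W. Kuhn. Extensive games and the problem of information. *Contributions to the Theory of Games II*, 1953.
13. D. Niwiński, I. Walukiewicz. Relating hierarchies of word and tree automata. *STACS*, 1998.
14. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
15. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. *FOCS*, 1990.
16. J. H. Reif. The complexity of two-player games of incomplete information. *J. Comput. Syst. Sci.* 29(2), 1984.
17. S. Safra. On the complexity of ω-automata. *FOCS*, 1988.
18. K. Wagner. On ω-regular sets. *Inf. Control* 43(2), 1979.
19. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.

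## A Proof of Lemma 4

We may assume that all states of the two-tape automaton are reachable. For $x\in\Gamma^*$, let
$$K(x)=\{q\in F\ :\ q\cdot(x,x)\in F\}.$$
By (1) and perfect recall, for histories $\mu,\mu'$ of equal length,
$$\mu x\sim\mu'x\iff q(\mu,\mu')\in K(x).\tag{2}$$
Hence $K(xy)\subseteq K(x)$. Also $K(\epsilon)=F$, and every $K(x)$ contains the initial state. Define the *height*
$$\ell(\tau,w)=\max\big\{|K(x)|\ :\ \sigma x\sim\tau w\text{ for some }\sigma\text{ with }|\sigma|=|\tau|\big\}.$$
It has the following properties.

- **(H1)** $1\le\ell(\tau,wc)\le\ell(\tau,w)\le\ell(\tau,\epsilon)=n$.
- **(H2)** If $\tau w\sim\tau'w'$ and $|\tau|=|\tau'|$, then $\ell(\tau,w)=\ell(\tau',w')$.
- **(H3)** Let $t_1(\tau)=t_1(\nu)$. If $\sigma x\sim\tau w$ with $|\sigma|=|\tau|$, then $\mu x\sim\nu w$ for some $\mu$ with $|\mu|=|\nu|$. Consequently $\ell(\tau,w)=\ell(\nu,w)$.

Property (H1) follows from perfect recall and the monotonicity of $K$, and (H2) is immediate. For (H3), we have $\sigma\sim\tau$, so there is $\mu\sim\nu$ with $q(\nu,\mu)=q(\tau,\sigma)$. Now apply (1).

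*The relation.* Write $w|_j$ for the prefix of $w$ of length $j$. Let $Z$ consist of the pairs $(\tau w,\nu w)$ that have an *anchor*. With $\ell=\ell(\tau,w)$, an anchor is a triple $(\tau_0,\nu_0,w_0)$ such that $|\tau_0|=|\tau|$, $|\nu_0|=|\nu|$, $j:=|w_0|\le|w|$, and:

- **(Z1)** $\tau_0w_0\sim\tau\,w|_j$ and $\nu_0w_0\sim\nu\,w|_j$;
- **(Z2)** $\ell(\tau_0,w_0)=\ell$;
- **(Z3)** $t_{\ell+1}(\tau_0)=t_{\ell+1}(\nu_0)$ and $t_\ell(\tau)=t_\ell(\nu)$.

Since $\ell\ge1$, property (H3) shows that $Z$ is symmetric. If $t_{n+1}(\tau)=t_{n+1}(\nu)$, then $(\tau,\nu)\in Z$, with $w=\epsilon$ and anchor $(\tau,\nu,\epsilon)$. It remains to show that $Z$ is a bisimulation. Take a pair $(\tau w,\nu w)\in Z$ with an anchor as above.

*Colors.* We have $t_0(\tau)=t_0(\nu)$, so $\lambda(\tau w)=\lambda(\nu w)$.

*Moves.* Let $c\in\Gamma$ and $\ell'=\ell(\tau,wc)$. If $\ell'=\ell$, then the same anchor serves for $(\tau wc,\nu wc)$. Otherwise $\ell'+1\le\ell$, so $t_{\ell'+1}(\tau)=t_{\ell'+1}(\nu)$, and $(\tau,\nu,wc)$ is an anchor.

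*Indistinguishable histories.* Let $\tau'w'\sim\tau w$ with $|\tau'|=|\tau|$. By perfect recall and (Z1), we have $\tau_0w_0\sim\tau'\,w'|_j$, and in particular $\tau'\sim\tau_0$. By (Z3) there is $\nu'\sim\nu_0$ such that
$$q(\nu_0,\nu')=q(\tau_0,\tau')\qquad\text{and}\qquad t_\ell(\nu')=t_\ell(\tau').$$
Then $\nu_0w_0\sim\nu'\,w'|_j$ by (1), and $\ell(\tau',w')=\ell$ by (H2). Hence $(\tau'w',\nu'w')\in Z$, with the same anchor. We must still prove that $\nu'w'\sim\nu w$.

Choose $\sigma$ and $x$ with $|\sigma|=|\tau|$, $\sigma x\sim\tau w$ and $|K(x)|=\ell$. Then $\sigma\,x|_j\sim\tau_0w_0$, so (Z2) gives $|K(x|_j)|\le\ell$. As $K(x)\subseteq K(x|_j)$, we get $K(x)=K(x|_j)$.

Since also $\sigma x\sim\tau'w'$, we can apply (H3) twice. This gives $\mu$ and $\mu'$ of length $|\nu|$ such that $\mu x\sim\nu w$ and $\mu'x\sim\nu'w'$. Taking prefixes,
$$\mu\,x|_j\ \sim\ \nu\,w|_j\ \sim\ \nu_0w_0\ \sim\ \nu'\,w'|_j\ \sim\ \mu'\,x|_j .$$
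By (2), we have $q(\mu,\mu')\in K(x|_j)=K(x)$, and therefore $\mu x\sim\mu'x$. Thus $\nu w\sim\nu'w'$. ∎

## B Proof of Lemma 7

*Suppose that $M$ does not halt.* The player queries an observer $i$ chosen uniformly at random, and answers *yes* exactly when $u_i$ is reachable. A play that stays forever in a writing stage, or enters the sink, is winning. Consider a phase that reaches the query, so that $u_{3-b}=f(u_b)$.

- If $u_b$ is reachable, then it is not halting and $f(u_b)$ is reachable. The answer is *yes*. The phase leads to the sink if $i\ne b$ and to color 1 if $i=b$, each with probability $1/2$.
- If $u_b$ is not reachable, then color 1 does not occur. Indeed, *no* is said only to unreachable words, which are not initial. The answer *yes* is possible only if $i\ne b$ and $f(u_b)$ is reachable. Then $f(u_b)\ne u_b$, so $u_b$ is not halting and the game enters the sink.

Thus color 1 occurs at least $k$ times with probability at most $2^{-k}$, and the strategy is almost-sure winning.

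*Suppose that $M$ halts.* Let $z_0,\dots,z_N$ be its run on a sufficient number $m$ of cells, where $z_N$ is the first halting configuration. Fix a strategy of the player and a history at which a phase starts. The environment will write a nonempty pair of words of length $m$ with $u_{3-b}=f(u_b)$, and will make fixed choices in all other rounds.

Let $\pi_i$ be the probability that the player queries observer $i$ in this phase. Let $y_i(u)$ be the probability that the player queries observer $i$ and answers *yes*, when $u_i=u$. Both are averaged over the actions played in writing rounds and in any idle rounds. By the definition of the information of the player, $\pi_i$ does not depend on $u_1,u_2,b$, and $y_i(u)$ does not depend on $u_{3-i}$ or $b$.

Choose $b_0$ with $\pi_{b_0}\ge1/2$, and let $b_{j+1}=3-b_j$. Define
$$p_0=\pi_{b_0},\qquad p_j=y_{b_j}(z_j)\quad(1\le j\le N),\qquad p_{N+1}=0.$$
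For $0\le j\le N$, let *choice $j$* of the environment be $b=b_j$, $u_b=z_j$ and $u_{3-b}=f(z_j)$. Under choice $j$, the phase produces color 1 with probability at least $p_j$. For $j=0$ this is because both answers to the query $b_0$ give color 1. The phase leads to the sink with probability exactly $p_{j+1}$.

Given $0<\gamma<1$, let $j$ be the least index with $p_{j+1}\le\gamma p_j$. It exists because $p_{N+1}=0$, and by minimality $p_j\ge\gamma^N/2$. So the environment can ensure that color 1 has probability at least $\gamma^N/2$ in this phase, and that the sink has at most $\gamma$ times the probability of color 1.

Let the environment do this in every phase, recomputing $j$ from the current history, until color 1 or the sink occurs. Almost surely one of them occurs. Summing over the phases shows that the sink comes first with probability at most $\gamma$.

Finally, let the environment use $\gamma=2^{-k-2}$ when color 1 has occurred $k$ times, for $k\ge0$. The sink is then reached with probability at most $1/2$, and otherwise color 1 almost surely occurs infinitely often. So the strategy of the player is not almost-sure winning. ∎

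## C Proof of Lemma 10

*No winning belief is deleted.* Let $\alpha$ be almost-sure winning from all states of $B$. Let $\rho$ be a sequence of observations along which $\alpha$ gives positive probability to each action, and such that $\mathsf{post}(B,\rho)\ne\emptyset$. The environment can produce $\rho$ and reach any given state of $\mathsf{post}(B,\rho)$ with positive probability. The objective does not depend on finite prefixes, so $\alpha_\rho$ is almost-sure winning from all these states.

Assume inductively that $\mathcal W$ contains all winning beliefs. By the above, $\alpha$ plays only allowed actions along such sequences $\rho$. So step 1 does not delete $B$. After step 1, we may turn $\alpha$ into a $\mathcal W$-strategy by changing it on sequences of probability zero.

Suppose that $(s,B)\notin X_*$ for some $s\in B$. Since $X_*=\mathsf{Pos}(\mathcal W,X_*)$, every $\mathcal W$-strategy has value 0, with respect to $X_*$, in every situation outside $X_*$. A failed episode ends in another such situation, and the residual of $\alpha$ is again a $\mathcal W$-strategy.

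Starting from $s$, the environment can therefore make the $k$-th episode fail with conditional probability at least $1-2^{-k-1}$, for every $k\ge1$. With probability at least $1/2$ all episodes fail. Color 1 then occurs infinitely often and color 2 never occurs, a contradiction. So step 3 does not delete $B$.

*Every remaining belief is winning.* On termination, let $X_0=\emptyset$ and $X_{k+1}=\mathsf{Pos}(\mathcal W,X_k)$. For some $N$, the set $X_N$ contains all situations. The *level* of a situation is the least $k$ such that it belongs to $X_k$. For each situation of level $k$, fix a $\mathcal W$-strategy with positive value with respect to $X_{k-1}$. Let $\eta>0$ be the least of these finitely many values.

At the start of each episode, with current belief $B$, the player draws $s\in B$ uniformly. The player then follows the strategy fixed for $(s,B)$ until the episode ends. The belief always stays in $\mathcal W$.

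Whatever the past, with probability at least $\eta/n$ the player draws the true state and the episode does not fail. In that case the episode is infinite, or ends with color 2, or ends in a situation of smaller level. The last case cannot occur $N$ times in a row. So, whatever the past, with probability at least $(\eta/n)^N$ one of the next $N$ episodes is infinite or ends with color 2.

It follows that almost surely some episode is infinite or infinitely many episodes end with color 2. In both cases the objective holds. ∎

## D Proof of Lemma 11

Fix a winning strategy with finite memory of exponential size in the tracking game. Consider the finite graph whose vertices $z$ consist of a memory value and a position $(T,B')$ that are reachable together under this strategy, and a state of $T$. Its edges are the steps of traces. A vertex is marked if its state is marked by the proposal made there.

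Every vertex is reachable by a trace from the initial vertex $z_0$. A cycle through a marked vertex would therefore give a trace with infinitely many marks. So there is no such cycle, and the maximal number $k(z)$ of marked vertices on a path from $z$ is finite.

In the real game, the player privately simulates the tracking game. In each round the player draws an option $j$ of the current proposal uniformly and plays $a_j$. If the resulting observation $o$ has color 0, then $(j,o)$ is taken as the reply of the opponent. After the episode, the player uses arbitrary allowed actions. This defines a $\mathcal W$-strategy.

Define a random variable $\Phi_t$ after $t$ rounds as follows.

- If the episode has ended, then $\Phi_t=0$ if it failed and $\Phi_t=1$ otherwise.
- If it has not ended and the true state is in the tracked set $T$, then $\Phi_t=J^{-k(z)}$, where $z$ is the current vertex.
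- Otherwise $\Phi_t=0$.

We claim that $\Phi_t$ is a submartingale against every strategy of the environment. Only the second case needs an argument. If the drawn option contains the true state, then every move either ends the episode without failure or follows an edge from $z$.

If $z$ is unmarked, then all options contain the true state, and $k$ does not increase along edges. So $\Phi_{t+1}\ge\Phi_t$. If $z$ is marked, then an option containing the true state is drawn with probability at least $1/J$. In that event $\Phi_{t+1}\ge J^{-(k(z)-1)}=J\,\Phi_t$. This proves the claim.

The probability of not failing within $t$ rounds is thus at least $\mathbb E[\Phi_t]\ge J^{-k(z_0)}$. Letting $t\to\infty$ shows that the value is positive. ∎

## E Proof of Lemma 12

*Values.* The $\mathcal W$-strategies from a belief $B\in\mathcal W$ form a nonempty product of simplices, which is compact. For fixed $\beta$ and $t$, the probability of not failing within $t$ rounds is a continuous function of $\alpha$. The function $\mathsf{val}(\cdot,s)$ is the infimum of these functions over $\beta$ and $t$, so it is upper semicontinuous.

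Let $\alpha$ be a $\mathcal W$-strategy from $B$, let $s\in B$, and let $a$ be allowed at $B$. Consider a move $c$ for $a$, with $s'=\delta(s,c)$ and $o=\mathsf{obs}(s')$. Its *payoff* is $\mathsf{val}(\alpha_o,s')$ if $\lambda(o)=0$, where $\alpha_o$ is a strategy from $\mathsf{post}(B,o)$. If $\lambda(o)\ne0$, its payoff is 0 if it makes the episode fail, and 1 otherwise. Let $g(\alpha,s,a)$ be the least payoff of a move for $a$. The environment sees both the state and the action, so
$$\mathsf{val}(\alpha,s)=\sum_{a:\ \alpha(\epsilon)(a)>0}\alpha(\epsilon)(a)\cdot g(\alpha,s,a).\tag{3}$$

*Lists.* A *list* over $B$ is a possibly empty sequence $\Lambda=(D_1,\theta_1)\dots(D_k,\theta_k)$. The *blocks* $D_i$ are disjoint nonempty subsets of $B$, and the *thresholds* $\theta_i$ are positive reals. A *witness* of $\Lambda$ is a $\mathcal W$-strategy $\alpha$ from $B$ such that $\mathsf{val}(\alpha,s)\ge\theta_i$ for all $i$ and all $s\in D_i$. The *rank* of $s\in D_i$ is $r_\Lambda(s)=(\theta_i,-i)$. Ranks are compared lexicographically.

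If $\Lambda$ has a witness and $D\subseteq B$ is nonempty, let
$$\mathsf{best}(\Lambda,D)=\max\Big\{\min_{s\in D}\mathsf{val}(\alpha,s)\ :\ \alpha\text{ is a witness of }\Lambda\Big\}.$$
The maximum is attained, because the witnesses form a compact set and the minimum is upper semicontinuous.

Call a list *normal* if, for every $i$, the threshold $\theta_i$ equals $\mathsf{best}(\Lambda_{<i},D_i)$, where $\Lambda_{<i}$ consists of the first $i-1$ entries. A normal list has a witness, and its thresholds are determined by $B$ and its sequence of blocks. Hence **only finitely many ranks occur in normal lists**.

*Splitting a list.* Let $\Lambda$ have a witness. We construct between 1 and $n+1$ normal lists $\Lambda_1,\Lambda_2,\dots$, using only states of $\Lambda$, such that for every state $s$ of $\Lambda$:

- **(S1)** $s$ occurs in some $\Lambda_l$, and $r_{\Lambda_l}(s)\ge r_\Lambda(s)$ whenever $s$ occurs in $\Lambda_l$;
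- **(S2)** if $s$ is missing from one of these lists, then all the inequalities in (S1) are strict.

Scan $i=1,\dots,k$ while maintaining a normal sublist $\Lambda^\circ$ of $\Lambda$, initially empty. At step $i$, let $\theta=\mathsf{best}(\Lambda^\circ,D_i)$. A witness of $\Lambda$ is a witness of $\Lambda^\circ$, so $\theta\ge\theta_i$.

- If $\theta=\theta_i$, append $(D_i,\theta_i)$ to $\Lambda^\circ$.
- If $\theta>\theta_i$, output the normal list $\Lambda^\circ\cdot(D_i,\theta)$ and leave $\Lambda^\circ$ unchanged.

At the end, output $\Lambda^\circ$.

A block that is not appended occurs in exactly one output list, with a larger threshold. A block $D_i$ that is appended keeps its threshold and occurs in all later outputs. If nothing was output before step $i$, then it occurs in every output, at position $i$. Otherwise some earlier block was not appended, so its position is smaller than $i$. This proves (S1) and (S2).

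*The proposal.* At a position $(T,B)$, the player maintains a list $\Lambda$ over $B$ that has a witness and whose blocks partition $T$. Initially it is $(\{s\},\mathsf{val}(\alpha,s))$, where $\alpha$ has positive value from $s$.

The player splits $\Lambda$ and fixes a witness $\alpha^l$ of each $\Lambda_l$. There is one option for each pair $j=(l,a)$ with $\alpha^l(\epsilon)(a)>0$, and its action is $a$. So there are at most $J$ options, all with allowed actions.

If $s$ occurs in $\Lambda_l$, write $\theta^l(s)$ for its threshold there. For $j=(l,a)$, say that:

- $j$ *suits* $s$ if $s$ occurs in $\Lambda_l$ and $g(\alpha^l,s,a)\ge\theta^l(s)$;
- $j$ *improves* $s$ if it suits $s$ and, in addition, $r_{\Lambda_l}(s)>r_\Lambda(s)$ or $g(\alpha^l,s,a)>\theta^l(s)$.

We claim that every $s\in T$ is either suited by all options or improved by some option. Suppose first that $s$ is missing from one of the lists. Take a list $\Lambda_l$ that contains $s$. By (3), some option $(l,a)$ suits $s$, and by (S2) it improves $s$. Suppose next that $s$ occurs in all lists but some option $(l,a)$ does not suit it. Then $g(\alpha^l,s,a)<\theta^l(s)\le\mathsf{val}(\alpha^l,s)$. By (3), some option $(l,a')$ has $g(\alpha^l,s,a')>\theta^l(s)$, and it improves $s$.

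Let $T_j$ consist of the states suited by all options, together with the states improved by $j$. By the claim, the sets $T_j$ cover $T$. Option $j$ suits every state of $T_j$, and thresholds are positive, so no move fails at once. The proposal is therefore legal. Moreover, **if a state of $T_j$ is marked, then $j$ improves it**.

*The update.* Let the opponent reply with $j=(l,a)$ and $o$, and put $\alpha'=(\alpha^l)_o$. Call $s\in T_j$ a *parent* of $s'$ if $s'\in\mathsf{post}(\{s\},o)$. For every parent $s$ of $s'$,
$$\mathsf{val}(\alpha',s')\ \ge\ g(\alpha^l,s,a)\ \ge\ \theta^l(s).\tag{4}$$

Build the next list $\Lambda'$ from a copy of $\Lambda_l$ with the same thresholds and with all blocks emptied. Place each $s'\in\mathsf{post}(T_j,o)$ as follows.

- If $\mathsf{val}(\alpha',s')=\theta^l(s)$ for some parent $s$, put $s'$ in the earliest block that contained such a parent.
- Otherwise append a new entry $(\{s'\},\mathsf{val}(\alpha',s'))$.

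Then delete the empty blocks. Each state $s'$ receives the threshold $\mathsf{val}(\alpha',s')$, which is positive by (4). So $\alpha'$ is a witness of $\Lambda'$, and the invariant is preserved.

Let $s$ be a parent of $s'$. By (4), either the threshold of $s'$ exceeds $\theta^l(s)$, or the two are equal and the position of $s'$ in $\Lambda'$ is at most that of $s$ in $\Lambda_l$. Together with (S1), this gives
$$r_\Lambda(s)\ \le\ r_{\Lambda_l}(s)\ \le\ r_{\Lambda'}(s').\tag{5}$$
If $j$ improves $s$, then one of these two inequalities is strict, by the definition of improvement and (4).

*The strategy wins.* The player always has a legal proposal. Consider a trace of an infinite play, and let $\hat r_i$ be the middle term of (5) in round $i$. The sequence $(\hat r_i)$ is nondecreasing. It takes finitely many values, since these are ranks in normal lists. If the trace is marked in round $i\ge1$, then the chosen option improves its state, so $\hat r_{i-1}<\hat r_{i+1}$. Hence the trace has only finitely many marks. ∎

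## F Proof of Lemma 13

Consider a probabilistic automaton over an alphabet $\Sigma$ with rational transition probabilities. Its *value* is the supremum of the acceptance probabilities of finite words. It is undecidable whether the value is 1 [11]. Let $d$ be a common denominator of the transition probabilities. We describe the transitions by a function $\mathsf{next}(r,\sigma,z)$ of a state $r$, a letter $\sigma$ and a uniformly distributed $z\in\mathbb Z_d$. As in [6], the player and the environment produce $z$ jointly.

The game stores a state $r$ of the automaton, starting with the initial one. With each move, the environment selects a hidden number $x\in\mathbb Z_d$ for use in the next round. The first round has color 1 and serves only to select $x$. After that, the actions have the following effects.

- An action $(\sigma,y)\in\Sigma\times\mathbb Z_d$ replaces $r$ by $\mathsf{next}(r,\sigma,x+y)$. The color is 1.
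- The action $\#$ has color 2 if $r$ is accepting and color 3 otherwise. It resets $r$ to the initial state.

The player observes only actions and colors.

Suppose that the value is 1. Choose words $w_k$ accepted with probability at least $1-2^{-k}$. The player plays $w_1\#w_2\#\ldots$, drawing each $y$ uniformly. Since $x$ is fixed before $y$ is drawn, the automaton is simulated faithfully against every environment. By the Borel–Cantelli lemma, almost surely all but finitely many actions $\#$ have color 2. So the player wins almost surely.

Suppose that the value is $1-\eta$ with $\eta>0$. Let the environment draw the numbers $x$ uniformly and independently. The numbers used since the last reset are independent of everything the player has seen. So each action $\#$ has color 3 with conditional probability at least $\eta$, given the earlier actions and colors. Almost surely, either $\#$ is played finitely often and the limit superior of the colors is 1, or color 3 occurs infinitely often. In both cases the player loses.

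Idle rounds reveal nothing about $r$ or the hidden numbers, so they affect neither argument. ∎
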